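\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sim}{\mathrm{Sim}}

\begin{document}

\title{Lorentzian similarity structures \\ and plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Lorentzian similarity structure on a manifold $M$ consists of a Lorentzian metric on the universal cover $\tilde M$ which each deck transformation multiplies by a constant. Assume that $M$ is compact and that these constants are not all equal to $1$. For Riemannian metrics, it is known that $\tilde M$ then has at most one non-flat de Rham factor. We show that in Lorentzian signature there can be two, and that this happens exactly in dimensions $n \geq 5$. We also determine the geometry in this case: as soon as $\tilde M$ has a non-flat Riemannian factor, it is globally the product of an irreducible Riemannian manifold and of a plane wave or a timelike line. For metrics of index $\nu$, the number of non-flat factors is at most $\nu+1$, and this bound is attained. The main step is a characterization of plane waves by a cocompactness property of their similarities, with no assumption of completeness, homogeneity or analyticity.
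\end{abstract}

\section{Introduction}

\subsection{Lorentzian similarity structures}

Let $(X,g)$ be a connected pseudo-Riemannian manifold. We write $\Sim(X)$ for the group of its \emph{similarities}, that is, the diffeomorphisms $\gamma$ satisfying $\gamma^* g = r^2 g$ for some constant $r>0$, called the \emph{ratio} of $\gamma$. All manifolds and metrics are smooth.

By a \emph{similarity structure} on a connected manifold $M$, we mean a pseudo-Riemannian metric on $\tilde M$ for which the deck transformations are similarities. The structure is \emph{strict} if one of them has ratio $\neq 1$. Equivalently, $M$ carries a conformal structure with a closed, non-exact Weyl connection.

A \emph{factor} of $\tilde M$ is a nonzero parallel subbundle of $T\tilde M$ on which the metric is nondegenerate. It is \emph{flat} if the holonomy group of $\tilde M$ acts trivially on it, and \emph{Riemannian} if the metric is positive definite on it. A factor and its orthogonal complement give a local product decomposition of the metric~\cite{Wu}. The global decomposition theorems of de Rham and Wu require completeness, so they are not available here. The following two examples will be used throughout.

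\begin{example}[Plane waves] \label{exWave}
Let $m\geq 0$, let $I$ be an open interval, and let $Q$ be a smooth map from $I$ to the symmetric $m \times m$ matrices. The associated \emph{plane wave over $I$} is $I \times \R^m \times \R$, with coordinates $(u,x,v)$ and Lorentzian metric
\begin{equation} \label{eqWave}
2\,du\,dv + \langle Q(u)x,x\rangle\,du^2 + |dx|^2 .
\end{equation}
It is flat if and only if $Q=0$; in particular, we count Minkowski space as a plane wave. For $\lambda>0$, the map $(u,x,v)\mapsto(u,\lambda x,\lambda^2 v)$ is a similarity of ratio $\lambda$. If $a : I \to \R_{>0}$ is smooth, the metric
\begin{equation} \label{eqRosen}
2\,du\,dv + a(u)^2 dx^2
\end{equation}
on $I\times \R^2$ is a plane wave with $Q=a''/a$. To see this, replace $x$ by $x/a$ and $v$ by $v+a'x^2/(2a)$.
\end{example}

\begin{example} \label{exHopf}
Take $a(u)=2+\sin u$, and consider the metric $2\,du\,dv+a(u)^2dx^2+dz^2$ on the set $\tilde M = \{(u,x,v,z)\in\R^4 : (x,v,z)\neq 0\}$. The maps $u\mapsto u+2\pi$ and $(u,x,v,z)\mapsto(u,2x,4v,2z)$ generate a group of similarities, with quotient $M=S^1\times S^1\times S^2$. Compact quotients of open subsets of plane waves by similarities also appear in~\cite{Meh}.
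\end{example}

Belgun and Moroianu~\cite{BM} conjectured that, for a strict Riemannian similarity structure on a compact manifold, $\tilde M$ is flat or irreducible. Matveev and Nikolayevsky gave a counterexample~\cite{MN15}, and described the reducible case for analytic metrics~\cite{MN17}. The general answer is due to Kourganoff~\cite{Kou}; another proof was given by Flamencourt and Zeghib~\cite{FZ}.

\begin{thm}[Kourganoff] \label{thmKou}
For a strict Riemannian similarity structure on a compact manifold $M$, the universal cover is flat, or irreducible, or isometric to the product of a Euclidean space and of a non-flat irreducible Riemannian manifold.
\end{thm}

We consider the same problem in Lorentzian signature. Can there be several non-flat factors, and what are they? The local holonomy of non-closed Lorentzian Weyl connections was classified by Dikarev~\cite{Dik}, and conformal quotients of homogeneous plane waves were studied in~\cite{LT,Meh}. To our knowledge, the global question above has not been answered. The difficulty is that a Lorentzian similarity of small ratio may still expand a null direction, so that it does not force the curvature to vanish. Our main result says that plane waves take the place of Euclidean space:

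\begin{thm} \label{thmMain}
Let $M$ be a compact connected manifold with a strict Lorentzian similarity structure. Then exactly one of the following holds:
\begin{enumerate}
\item $\tilde M$ is flat.
\item $\tilde M$ is not flat, but all its Riemannian factors are flat.
\item $\tilde M$ is isometric to $X\times N$, where $N$ is a non-flat irreducible Riemannian manifold, and $X$ is either the line $(\R,-dt^2)$ or a plane wave over $\R$ or over $(0,+\infty)$.
\end{enumerate}
\end{thm}

In the third case, the plane wave need not be flat, so the Riemannian bound on the number of non-flat factors fails. More precisely:

\begin{thm} \label{thmDim}
There exists a compact $n$-manifold with a strict Lorentzian similarity structure, whose universal cover has two orthogonal non-flat factors, if and only if $n\geq 5$. The universal cover of any such manifold is the product of a non-flat plane wave and of a non-flat irreducible Riemannian manifold.
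\end{thm}

\begin{example} \label{exCubic}
Here is how to obtain the smallest dimension. The use of units of a number field follows Oeljeklaus and Toma~\cite{OT} and Flamencourt~\cite{Fla}.
\begin{enumerate}
\item Choose a totally real cubic field, and write $\eta_1,\eta_2,\eta_3$ for the three real images of an element $\eta$. The ring of integers becomes a lattice $\Lambda$ in $\R^3$, whose coordinates we call $(x,v,y)$.
\item Let $U$ be the group of totally positive units. For $\eta\in U$, put $r=\eta_3^{-1/3}$ and $\kappa=\eta_1/r$. Since $\eta_1\eta_2\eta_3=1$, we have
\[ (\eta_1,\eta_2,\eta_3)=(\kappa r,\ r^2/\kappa,\ r^{-3}). \]
By Dirichlet's theorem, $\eta \mapsto(\log\kappa,\log r)$ identifies $U$ with a lattice of $\R^2$.
\item Let $\Lambda\rtimes U$ act on $\tilde M=\R_{>0}\times\R^3\times\R_{>0}$, with $\Lambda$ acting by translations and
\[ \eta\cdot(u,x,v,y,t)=(\kappa u,\ \eta_1x,\ \eta_2v,\ \eta_3y,\ rt). \]
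The quotient $M$ is a $\mathbb T^3$-bundle over $\mathbb T^2$.
\item Put on $\tilde M$ the metric
\[ g=\left(2\,du\,dv+u^{-2}dx^2\right)+\left(dt^2+t^8dy^2\right). \]
\end{enumerate}
Then $\Lambda$ acts by isometries and $\eta^*g=r^2g$. The first summand is the plane wave over $(0,+\infty)$ with $Q(u)=2/u^2$. The second one is a surface of curvature $-12/t^2$.
\end{example}

\begin{remark}
In the Riemannian product case, the closures of the Euclidean leaves in $M$ are flat submanifolds of positive codimension~\cite{Kou}. In Example~\ref{exCubic}, on the contrary, the leaves tangent to the plane wave are dense in $M$. Indeed, $\Lambda$ projects densely to the $y$-axis, and the ratios $r$ form a dense subgroup of $\R_{>0}$.
\end{remark}

\subsection{De Rham decomposition}

In the second case of Theorem~\ref{thmMain}, an orthogonal decomposition into factors has a single non-flat summand, which is Lorentzian. We do not classify this case. Unlike in Theorem~\ref{thmKou}, the local decomposition may then fail to be global:

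\begin{prop} \label{propNoSplit}
In Example~\ref{exHopf}, $\tilde M$ is locally the product of a non-flat Lorentzian manifold and a line, but it is not isometric to any nontrivial product.
\end{prop}

The splitting part of Theorem~\ref{thmMain} holds in every signature. The \emph{index} of a metric of signature $(a,b)$ is $\min(a,b)$. A \emph{scalar curvature invariant} is a complete metric contraction of a nonempty tensor product of covariant derivatives $\nabla^jR$ of the curvature, $j \geq 0$.

\begin{thm} \label{thmIndex}
Let $M$ be a compact connected manifold with a strict similarity structure of index $\nu$.
\begin{enumerate}
\item If $\tilde M$ has a non-flat definite factor, then $\tilde M=X\times N$, where $TN$ is the only irreducible non-flat definite factor of $\tilde M$, and all scalar curvature invariants of $X$ vanish.
\item There are at most $\nu+1$ pairwise orthogonal non-flat factors in $\tilde M$.
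\end{enumerate}
For every $\nu\geq1$, the bound $\nu+1$ is attained.
\end{thm}

\subsection{Manifolds which are divisible at all scales}

The factor $X$ above inherits the following property, in which the Lie group $S$ records the scale at which $X$ is observed.

\begin{definition} \label{defDiv}
A connected pseudo-Riemannian manifold $X$ is \emph{divisible at all scales} if there are a Lie group $S$, a nontrivial continuous homomorphism $r:S\to\R_{>0}$, and a subgroup $\Gamma$ of $\Sim(X)\times S$ such that:
\begin{enumerate}
\item for every $(\gamma,s)\in\Gamma$, the ratio of $\gamma$ is $r(s)$;
\item the action $(\gamma,s)\cdot(x,t)=(\gamma x,st)$ of $\Gamma$ on $X\times S$ is free, properly discontinuous and cocompact.
\end{enumerate}
\end{definition}

Most of the paper is devoted to the following result.

\begin{thm} \label{thmScales}
Let $X$ be a simply connected Lorentzian manifold which is divisible at all scales. Then $X$ is isometric to $(\R,-dt^2)$, or to a plane wave over $\R$ or over $(0,+\infty)$.
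\end{thm}

\noindent\textbf{Related characterizations of plane waves.} The link between plane waves and Lorentzian similarities goes back to Alekseevsky~\cite{Ale}. Alekseevsky and Galaev~\cite{AG}, and Leistner, Mehidi and Zeghib~\cite{LMZ}, characterized homogeneous plane waves among conformally homogeneous, respectively locally conformally homogeneous, manifolds. They use the weights of a hyperbolic element of the isotropy. In Theorem~\ref{thmScales} we are given neither a transitive pseudogroup nor a fixed point, and the weights are provided by Lyapunov exponents. Using these exponents to kill invariant tensors is a standard device for Anosov systems (see for instance~\cite{BFL}). The field of contracted hyperplanes which appears in the proof is analogous to Zeghib's approximately stable foliation for isometries~\cite{Zeg}, and to the local foliations built by Frances for conformal maps~\cite{Fra}.

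\subsection{Structure of the paper}

Section~\ref{secScales} contains the proof of Theorem~\ref{thmScales}. In Section~\ref{secSplit}, we combine it with Kourganoff's theorem on transversally similar foliations to obtain Theorem~\ref{thmMain} and the two assertions of Theorem~\ref{thmIndex}. The remaining examples are built in Section~\ref{secExamples}, where we complete the proofs of Theorems~\ref{thmDim} and~\ref{thmIndex} and prove Proposition~\ref{propNoSplit}.

\section{Divisibility at all scales} \label{secScales}

The goal of this section is Theorem~\ref{thmScales}. Let $(X,g)$, $S$, $r$ and $\Gamma$ be as in Definition~\ref{defDiv}, and put $d=\dim X$. The quotient $\Omega=\Gamma\backslash(X\times S)$ is a compact manifold, on which $S$ acts on the right. The first two lemmas hold in any signature.

\begin{lemma} \label{lemScalar}
Let $\varphi:X\to\R$ be continuous. Assume that, for some $\ell\neq0$, we have $\varphi\circ\gamma=r(s)^{-\ell}\varphi$ for all $(\gamma,s)\in\Gamma$. Then $\varphi=0$. In particular, all scalar curvature invariants of $X$ vanish.
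\end{lemma}
\begin{proof}
The function $(x,t)\mapsto r(t)^\ell\varphi(x)$ is $\Gamma$-invariant, hence bounded. But $r^\ell$ is unbounded on $S$. A complete contraction of $\nabla^{j_1}R\otimes\dots\otimes\nabla^{j_m}R$ satisfies the assumption with $\ell=2m+j_1+\dots+j_m$.
\end{proof}

\begin{lemma} \label{lemMeasure}
The measure $r(t)^{-d}\,d\mathrm{vol}_g(x)\,dt$, where $dt$ is a left Haar measure on $S$, induces a finite measure on $\Omega$ which is invariant under the right action of $S$.
\end{lemma}
\begin{proof}
This measure is $\Gamma$-invariant, and the induced measure is finite since $\Omega$ is compact. A right translation multiplies it by a constant. This constant is $1$, because the total mass is preserved.
\end{proof}

From now on, $X$ is Lorentzian and simply connected. We fix $p\in S$ with $r(p)>1$, and we put $\lambda=1/r(p)\in(0,1)$.

\subsection{A norm for each scale}

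For $t\in S$, let $g_t=r(t)^{-2}g$. An element $(\gamma,s)\in\Gamma$ gives an isometry from $(X,g_t)$ to $(X,g_{st})$. Thus the metrics $g_t$ define a Lorentzian inner product on the vector bundle
\[ \mathcal V=\Gamma\backslash(TX\times S)\longrightarrow\Omega . \]
Choose a smooth timelike line subbundle of $\mathcal V$. Reversing the sign of the inner product on this line, we obtain a $\Gamma$-invariant family of Riemannian norms $|\cdot|_t$ on $X$, indexed by $t\in S$. We regard $R$ and $\nabla R$ as covariant tensors when they are evaluated on four or five vectors.

\begin{lemma} \label{lemUniform}
There are constants $\epsilon,C>0$ with the following properties, for all $x\in X$ and $s,t\in S$.
\begin{enumerate}
\item The map $\exp_x$ is defined and injective on $\{|w|_t\leq\epsilon\}$. For $w$ in this ball, the parallel transport along the geodesic from $x$ to $\exp_xw$, and its inverse, have norm at most $2$ for $|\cdot|_t$.
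\item If $T$ is one of the covariant tensors $g$, $R$, $\nabla R$, then
\[ |T(v_1,\dots,v_m)|\leq C\,r(t)^2\,|v_1|_t\cdots|v_m|_t . \]
\item Put $\mu=r(s)/r(t)$. If $d\geq2$, the singular values of the identity of $T_xX$, from $|\cdot|_s$ to $|\cdot|_t$, are $\mu e^b,\mu,\dots,\mu,\mu e^{-b}$ for some $b\geq0$. In particular, the second one is at most $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
All the metrics $g_t$ have the same Levi-Civita connection, and $r(t)^{-2}T$ is the tensor analogous to $T$ for $g_t$. So the first two properties are invariant under $\Gamma$. They hold on a compact subset of $X\times S$ which meets every orbit, hence everywhere. The identity from $(T_xX,g_s)$ to $(T_xX,g_t)$ is a similarity of ratio $\mu$, so the third property is the Cartan decomposition of $O(1,d-1)$.
\end{proof}

For $k\geq0$, let $\sigma_k(x,s)$ be the norm of the identity of $T_xX$ from $|\cdot|_s$ to $|\cdot|_{sp^k}$. The next lemma is the source of all the uniform estimates below.

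\begin{lemma} \label{lemLower}
If $X$ is not isometric to Minkowski space, there is $c>0$ such that $\sigma_k(x,s)\geq c$ for all $k\geq0$ and all $(x,s) \in X \times S$.
\end{lemma}
\begin{proof}
Assume that $\sigma_{k_j}(x_j,s_j)\to0$. Using $\Gamma$ and passing to a subsequence, we may assume that $(x_j,s_j)$ converges to some $(x,s)$. Put $t_j=s_jp^{k_j}$. For $y\in X$, let $\delta_j(y)$ be the norm of the identity of $T_yX$ from $|\cdot|_s$ to $|\cdot|_{t_j}$. Then $\delta_j(x_j)\to0$.

For large $j$, we have $x=\exp_{x_j}w_j$ with $|w_j|_s\to0$, and hence $|w_j|_{t_j}\to0$. By Lemma~\ref{lemUniform}(1), $\delta_j(x)\leq4\delta_j(x_j)$, so $\delta_j(x)\to0$.

Let $y$ be any point with $\delta_j(y)\to0$, and let $w\in T_yX$. Then $|w|_{t_j}\leq\epsilon$ for large $j$. By Lemma~\ref{lemUniform}(1), $\exp_yw$ is defined and $\delta_j(\exp_yw)\to0$. Since any two points of $X$ are joined by a broken geodesic, $\delta_j\to0$ at every point, and $X$ is geodesically complete.

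There remains to see that $X$ is flat; we may assume $d\geq2$. By Lemma~\ref{lemUniform}(3), the identity of $\Lambda^2T_yX$ has norm at most $\delta_j(y)\,r(s)/r(t_j)$ from $|\cdot|_s$ to $|\cdot|_{t_j}$. Viewing $R$ as a bilinear form on $\Lambda^2T_yX$, we deduce from Lemma~\ref{lemUniform}(2) that
\[ |R_y|_s\leq C'\,r(t_j)^2\left(\delta_j(y)\,\frac{r(s)}{r(t_j)}\right)^2=C'\,r(s)^2\,\delta_j(y)^2\longrightarrow0 . \]
So $X$ is flat, complete and simply connected.
\end{proof}

If $d=1$, then $\sigma_k=\lambda^k$, so $X=(\R,-dt^2)$. Until the end of the section, we may therefore assume that $d\geq2$ and that $X$ is not Minkowski space.

\subsection{A parallel field of hyperplanes}

We use the following criterion~\cite{BG}.

\begin{thm}[Bochi--Gourmelon] \label{thmBG}
Let $\mathcal A$ be an automorphism of a continuous Euclidean vector bundle $\mathcal V$ over a compact Hausdorff space. Assume that the quotient of the second singular value of $\mathcal A^k$ by the first one tends to $0$ exponentially, uniformly over the base. Then there is a continuous invariant splitting $\mathcal V=E\oplus F$, with $E$ of rank one, such that $\|\mathcal A^k|_F\|/\|\mathcal A^k|_E\|$ tends to $0$ exponentially, uniformly over the base.
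\end{thm}

Let $\mathcal A$ be the automorphism of $\mathcal V$ induced by $(w,t)\mapsto(w,tp)$. The first singular value of $\mathcal A^k$ is $\sigma_k\geq c$, and the second one is at most $\lambda^k$. So Theorem~\ref{thmBG} applies.

By Lemma~\ref{lemMeasure}, the two-sided version of Oseledets' theorem~\cite{Ose} also applies to $\mathcal A$. Together with Fubini's theorem, it gives an element $s\in S$, fixed from now on, with the following property. Write
\[ |\cdot|_k=|\cdot|_{sp^k}\quad(k\in\Z),\qquad \sigma_k(x)=\sigma_k(x,s). \]
Then for almost every $x\in X$, there is a decomposition $T_xX=\bigoplus_{a\in\R}V_a$ such that
\begin{equation} \label{eqOseledets}
\lim_{k\to\pm\infty}\frac1k\log|w|_k=a\log\lambda\qquad\text{for all } w\in V_a\setminus\{0\}.
\end{equation}
We call such a point \emph{regular}, and we say that the vectors of $V_a$ have \emph{weight} $a$.

Denote by $T_xX=E_x\oplus F_x$ the splitting given by Theorem~\ref{thmBG} at $(x,s)$. By invariance, it is also the splitting at $(x,sp^k)$ for every $k$.

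\begin{lemma} \label{lemEstimates}
There is a constant $C$ such that, for all $x\in X$ and $k\geq0$:
\begin{enumerate}
\item the projection onto $E_x$ along $F_x$ has norm at most $C$ for $|\cdot|_k$;
\item $|w|_k\leq C\lambda^k|w|_0$ for $w\in F_x$;
\item $|w|_k\geq C^{-1}\sigma_k(x)|w|_0$ for $w\in E_x$.
\end{enumerate}
Moreover, $\exp_x$ is defined and injective on the whole hyperplane $F_x$.
\end{lemma}
\begin{proof}
The first point follows from the compactness of $\Omega$. Replace the norm of $\mathcal V$ by an equivalent one for which $E\perp F$; this changes singular values by bounded factors. For $k$ larger than a uniform constant, the first two singular values of $\mathcal A^k$ are then $\|\mathcal A^k|_E\|$ and $\|\mathcal A^k|_F\|$. This proves (2) and (3) for large $k$, and the other values of $k$ are absorbed in $C$. Finally, by (2), any two vectors of $F_x$ lie in the ball $\{|w|_k\leq\epsilon\}$ for large $k$, so Lemma~\ref{lemUniform}(1) applies.
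\end{proof}

\begin{prop} \label{propParallel}
The field of hyperplanes $F$ is smooth and parallel.
\end{prop}
\begin{proof}
Let $w\in T_xX$ with $|w|_0\leq\epsilon$. Take a vector of $F_{\exp_xw}$, and let $v\in T_xX$ be its parallel transport back along the geodesic. Write $v_E$ for the component of $v$ in $E_x$.

Suppose that $k\geq0$ satisfies $|w|_k\leq\epsilon$. By Lemma~\ref{lemUniform}(1) and Lemma~\ref{lemEstimates}(2), we have $|v|_k\leq4C\lambda^k|v|_0$. By Lemma~\ref{lemEstimates}(1) and (3), it follows that
\begin{equation} \label{eqAngle}
|v_E|_0\leq4C^3\,\frac{\lambda^k}{\sigma_k(x)}\,|v|_0 .
\end{equation}
If $|w|_k\leq\epsilon$ for all $k\geq0$, then $v_E=0$, because $\sigma_k\geq c$.

Otherwise, choose $k\geq0$ with $|w|_k\leq\epsilon<|w|_{k+1}$. Let $L>1$ be a bound for the norm of $\mathcal A$. Then
\[ \epsilon<L\,\sigma_k(x)\,|w|_0\qquad\text{and}\qquad\epsilon<L^{k+1}|w|_0 . \]
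The first inequality, inserted in~\eqref{eqAngle}, gives $|v_E|_0\leq4C^3L\epsilon^{-1}\lambda^k|w|_0|v|_0$. The second one shows that $k\to+\infty$ when $w\to0$. In both cases, the angle between $F_x$ and the parallel transport of $F_{\exp_xw}$ is $o(|w|_0)$.

Consequently, along any geodesic, the hyperplane $F$ read in a parallel frame is differentiable with zero derivative at each time, so it is constant. Near each point $x$, the field $F$ is thus obtained from $F_x$ by radial parallel transport. Hence it is smooth and parallel.
\end{proof}

\subsection{The curvature}

\begin{lemma} \label{lemWeights}
Let $x$ be a regular point.
\begin{enumerate}
\item The tensors $g$, $R$ and $\nabla R$ vanish on vectors of weights $a_1,\dots,a_m$, unless $a_1+\dots+a_m=2$.
\item There is $\beta\geq1$ such that $T_xX=V_{1-\beta}\oplus V_1\oplus V_{1+\beta}$, where $V_{1\pm\beta}$ are null lines. Moreover, $F_x=V_1\oplus V_{1+\beta}$ and $F_x^\perp=V_{1+\beta}$.
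\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lemUniform}(2) with $t=sp^k$. Since $r(t)^2=r(s)^2\lambda^{-2k}$, equation~\eqref{eqOseledets} gives
\[ |T(v_1,\dots,v_m)|\leq\lambda^{k(a_1+\dots+a_m-2)+o(k)} \]
when $k\to+\infty$ and when $k\to-\infty$. This proves the first assertion.

In particular, $g$ puts $V_a$ and $V_{2-a}$ in duality, and $\bigoplus_{a<1}V_a$ is totally isotropic. As $g$ is Lorentzian, this sum has dimension at most $1$. The weights cannot all be positive, because $\sigma_k(x)\geq c$. This gives the decomposition, with $\beta\geq1$. By Lemma~\ref{lemEstimates}(2), $F_x\subseteq V_1\oplus V_{1+\beta}$, and these two spaces have the same dimension.
\end{proof}

It follows from Proposition~\ref{propParallel} and Lemma~\ref{lemWeights} that $K=F^\perp$ is a parallel field of null lines. We say that the curvature has \emph{wave type} at $x$ if
\[ R(K,\cdot)=0\qquad\text{and}\qquad R(Y,Y')=0\quad\text{for all }Y,Y'\in F_x . \]
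This is the case for the plane wave~\eqref{eqWave}, with $K=\R\partial_v$. To eliminate one resonance, we need the classification of~\cite{CW}.

\begin{thm}[Cahen--Wallach] \label{thmCW}
A locally symmetric Lorentzian manifold is locally the product of a Riemannian symmetric space and of one of the following: a timelike line, a Lorentzian space of constant nonzero curvature, or a plane wave whose matrix $Q$ is constant and invertible.
\end{thm}

\begin{prop} \label{propCurvature}
The curvature of $X$ has wave type everywhere, and $\nabla_YR=0$ for all $Y\in F$.
\end{prop}
\begin{proof}
Let $x$ be regular, and let $Z$ span $V_{1-\beta}$. The weights of $\Lambda^2T_xX$ are $2-\beta$, $2$ and $2+\beta$, and the subspace of weight $2-\beta$ is $Z\wedge V_1$. So the components of $R$ have weights $4+j\beta$ with $|j|\leq2$, and those of $\nabla R$ have weights $5+j\beta$ with $|j|\leq3$, where $j$ is an integer. By Lemma~\ref{lemWeights}(1), there are three possibilities:
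\begin{enumerate}
\item If $\beta=1$, the only components which may be nonzero are, up to symmetries, $R(Z,Y,Z,Y')$ and $(\nabla_ZR)(Z,Y,Z,Y')$ with $Y,Y'\in V_1$. So the proposition holds at $x$.
\item If $\beta=2$, then $\nabla R=0$ at $x$, since $5+2j\neq2$.
\item For any other $\beta$, we have $R=0$ at $x$.
\end{enumerate}

Let $U$ be the open set where the curvature does not have wave type, and assume that $U\neq\emptyset$. Regular points are dense, and those which lie in $U$ have $\beta=2$. Hence $U$ is locally symmetric.

By Lemma~\ref{lemScalar}, the square of the Ricci endomorphism has zero trace. This square vanishes on a plane wave. On a non-flat irreducible Riemannian symmetric space, or a space of constant nonzero curvature, it is a positive multiple of the identity. By Theorem~\ref{thmCW}, $U$ is therefore locally the product of a non-flat plane wave and a Euclidean space. The curvature endomorphisms of such a product include a nonzero infinitesimal null rotation about $\partial_v$, which preserves no other null line. Thus $K=\R\partial_v$, and the curvature has wave type on $U$. This is a contradiction, so $U=\emptyset$.

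Now let $x$ be a regular point where $R\neq0$. Since the curvature has wave type, some component $R(Z,Y,Z,Y')$ is nonzero. Its weight is $4-2\beta$, so $\beta=1$, and $\nabla_YR=0$ at $x$ for all $Y\in F_x$. By continuity, this identity holds on the closure of $\{R\neq0\}$. It is trivial on the complement.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thmScales}}

By Proposition~\ref{propCurvature} and the pair symmetry of $R$, the line bundle $K$ is flat. Since $X$ is simply connected, $K$ is spanned by a parallel null vector field $\xi$, and $g(\xi,\cdot)=du$ for some function $u:X\to\R$. The leaves of $F$ are the components of the level sets of $u$, and they are totally geodesic.

Let $\alpha:I\to X$ be a maximal null geodesic transverse to $F$, parametrized so that $u(\alpha(t))=t$. Let $e_1,\dots,e_m$, with $m=d-2$, be parallel orthonormal vector fields along $\alpha$ which are orthogonal to $\alpha'$ and $\xi$. By Lemma~\ref{lemEstimates}, we may define the Fermi coordinates
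\[ \Phi_\alpha:I\times\R^m\times\R\to X,\qquad\Phi_\alpha(t,x,v)=\exp_{\alpha(t)}\Big(\sum_ix_ie_i+v\xi\Big). \]

\begin{lemma} \label{lemFermi}
The map $\Phi_\alpha$ is an isometry from a plane wave over $I$ onto an open subset $W_\alpha$ of $X$, which is a union of leaves of $F$.
\end{lemma}
\begin{proof}
Put $w=\sum x_ie_i+v\xi$. Along the geodesic $\tau\mapsto\exp_{\alpha(t)}(\tau w)$, extend $w$, $e_i$ and $Z=\alpha'(t)$ by parallel transport. We compute $d\Phi_\alpha$ with the Jacobi equation $J''+R(J,w)w=0$.

Since $R(F,F)=0$, the fields $\tau e_i$ and $\tau\xi$ are Jacobi fields. So $\partial_{x_i}\Phi_\alpha=e_i$ and $\partial_v\Phi_\alpha=\xi$.

For the same reason, $R(Z,w)w$ is orthogonal to $F$, so it equals $q\xi$ with
\[ q=g(R(Z,w)w,Z)=\sum_{i,j}x_ix_j\,g(R(Z,e_i)e_j,Z). \]
The number $q$ does not depend on $\tau$, because $\nabla_wR=0$. Thus $J=Z-\frac12\tau^2q\xi$ is the Jacobi field with $J(0)=Z$ and $J'(0)=0$, and $\partial_t\Phi_\alpha=Z-\frac12q\xi$. We obtain
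\[ \Phi_\alpha^*g=2\,dt\,dv-q\,dt^2+|dx|^2, \]
which has the form~\eqref{eqWave}.

The map $\Phi_\alpha$ is injective, because $u\circ\Phi_\alpha=t$ and $\exp_{\alpha(t)}$ is injective on $F_{\alpha(t)}$. Each slice $\{t\}\times\R^m\times\R$ is totally geodesic and geodesically complete, and it is mapped to an open subset of a leaf. Any two points of this leaf are joined by a broken geodesic inside the leaf, so the image is the whole leaf.
\end{proof}

\begin{lemma} \label{lemOnto}
We have $W_\alpha=X$.
\end{lemma}
\begin{proof}
In a plane wave over $I$, a geodesic transverse to the slices can be parametrized by $u$. It is then defined on all of $I$, since $x$ satisfies the linear equation $x''=Q(u)x$ and $v$ is obtained by integration.

Let $\alpha:I\to X$ and $\bar\alpha:\bar I\to X$ be two maximal null geodesics as above, such that $W_\alpha$ meets $W_{\bar\alpha}$. These sets contain a common leaf, so $\alpha$ meets $W_{\bar\alpha}$. By the previous remark and the maximality of $\alpha$, we have $\bar I\subseteq I$ and $\alpha(\bar I)\subseteq W_{\bar\alpha}$. By symmetry, $I=\bar I$. Every leaf in $W_\alpha$ meets $\alpha$, so $W_\alpha\subseteq W_{\bar\alpha}$, and by symmetry these sets are equal.

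Each point of $X$ lies on such a geodesic. Hence the sets $W_\alpha$ form a partition of the connected manifold $X$ into open sets.
\end{proof}

So $X$ is a plane wave over $I$. Assume that $I$ is bounded, say $I=(-1,1)$ after an affine change of $u$ and a rescaling of $v$. Then the complete geodesics of $X$ are exactly those tangent to $F$. Therefore $\Sim(X)$ preserves $F$ and acts on $u$ by affine bijections of $I$, so it preserves the function $|u|$. But $\Sim(X)$ acts cocompactly on $X$, and $|u|$ has no maximum. This contradiction shows that $I$ is unbounded. Up to an affine change of $u$, it is $\R$ or $(0,+\infty)$, which proves Theorem~\ref{thmScales}.

\section{Decomposition theorems for similarity structures} \label{secSplit}

We now prove Theorem~\ref{thmMain} and the two assertions of Theorem~\ref{thmIndex}. Let $M$ be a compact connected manifold with a strict similarity structure $g$, of any signature. We rely on two results, from~\cite{Kou} and~\cite{BH} respectively.

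\begin{thm}[Kourganoff] \label{thmFol}
Let $\mathcal F$ be a foliation of a compact connected manifold. Assume that its transversal has a non-flat Riemannian metric for which the transition maps are local similarities. Then $\mathcal F$ has a holonomy-invariant transverse Riemannian metric.
\end{thm}

\begin{thm}[Blumenthal--Hebda] \label{thmBH}
Consider a totally geodesic foliation of a complete, simply connected Riemannian manifold, whose orthogonal distribution is integrable. Then the manifold is diffeomorphic to a product, and the two foliations are those of the product.
\end{thm}

We call \emph{curved component} a definite, irreducible, non-flat factor of $\tilde M$. Every non-flat definite factor contains a curved component.

\begin{lemma} \label{lemComponents}
Distinct curved components are orthogonal. In particular, there are finitely many of them.
\end{lemma}
\begin{proof}
Let $D$ and $D'$ be distinct curved components; by irreducibility, $D\cap D'=0$. By the local product decomposition and the Ambrose--Singer theorem, the holonomy algebra is a direct sum $\mathfrak h_D\oplus\mathfrak h_{D^\perp}$, where $\mathfrak h_D$ acts trivially on $D^\perp$ and $\mathfrak h_{D^\perp}$ acts trivially on $D$. Then $\mathfrak h_DD'\subseteq D\cap D'=0$. Since $\mathfrak h_D$ consists of skew-symmetric maps, $D'$ is orthogonal to $\mathfrak h_DD=D$.
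\end{proof}

The group $\pi_1(M)$ permutes the curved components. After replacing $M$ by a finite cover, which changes neither $\tilde M$ nor the strictness, we may assume that it preserves each of them.

\begin{prop} \label{propSplit}
Let $D$ be a curved component. Then $\tilde M$ is isometric to a product $X\times N$ with $TN=D$, and $X$ is either a point or divisible at all scales.
\end{prop}
\begin{proof}
We may assume that $D^\perp\neq0$. The construction of the product follows the Riemannian argument of~\cite{Kou}.

The distributions $D$ and $D^\perp$ descend to $M$, where they are tangent to foliations $\mathcal D$ and $\mathcal F$. Since $g$ is locally a product, the definite metric $\pm g|_D$ gives a metric on the transversal of $\mathcal F$ for which the transition maps are local similarities. It is not flat, because the holonomy acts nontrivially on $D$. Theorem~\ref{thmFol} provides a Riemannian metric $h$ on $D$, defined on $M$ and invariant under the holonomy of $\mathcal F$.

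Extend $h$ to a Riemannian metric on $M$ for which $D$ and $D^\perp$ are orthogonal. This metric is bundle-like for $\mathcal F$, so $\mathcal D$ is totally geodesic. Its lift to $\tilde M$ is complete. By Theorem~\ref{thmBH}, $\tilde M=X\times N$, where $TX=D^\perp$ and $TN=D$. The metric $g$ is locally a product and the factors are connected, so $g=g_X\oplus g_N$.

Each $\gamma\in\pi_1(M)$ has the form $(\gamma_X,\gamma_N)$, where $\gamma_X$ and $\gamma_N$ are similarities with the same ratio. Moreover, $h$ defines a complete Riemannian metric on $N$ which is preserved by all the $\gamma_N$. Let $S$ be the closure of the group of the $\gamma_N$ in $\mathrm{Isom}(N,h)$. It is a Lie group which acts properly on $N$. Convergence in $\mathrm{Isom}(N,h)$ implies convergence of the differentials, so the elements of $S$ are similarities of $g_N$, and their ratio is a continuous homomorphism $r:S\to\R_{>0}$. It is nontrivial because the structure is strict.

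Fix $y_0\in N$. The map
\[ X\times S\to X\times N,\qquad(x,t)\mapsto(x,t\,y_0) \]
is proper and $\pi_1(M)$-equivariant. The action of $\pi_1(M)$ on $X\times N$ is free, properly discontinuous and cocompact, so the same is true of its action on $X\times S$.
\end{proof}

\begin{proof}[\textbf{Proof of assertions 1 and 2 of Theorem~\ref{thmIndex}}]
Assume that $\tilde M$ has a non-flat definite factor, and apply Proposition~\ref{propSplit} to a curved component $D$. By Lemma~\ref{lemScalar}, the scalar curvature invariants of $X$ vanish.

Suppose that $D'$ is another curved component. By Lemma~\ref{lemComponents}, it is a factor of $X$. Let $\varphi : X \to \R$ be the squared norm of the restriction of the curvature tensor to $D'$. Since $D'$ is definite and not flat, $\varphi\neq0$. Since $\pi_1(M)$ preserves $D'$, the function $\varphi$ satisfies the assumption of Lemma~\ref{lemScalar} with $\ell=4$. This contradiction proves the first assertion.

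In a family of pairwise orthogonal non-flat factors, at most one is definite, by the first assertion. Each of the others contains both a timelike and a spacelike direction, so there are at most $\nu$ of them.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmMain}}]
The three cases exclude each other. If neither of the first two holds, then $\tilde M$ has a positive definite curved component. In the decomposition $\tilde M=X\times N$ of Proposition~\ref{propSplit}, the manifold $X$ is Lorentzian, simply connected and divisible at all scales. We conclude by Theorem~\ref{thmScales}.
\end{proof}

\section{Examples in higher dimension and index} \label{secExamples}

Fix integers $\nu\geq1$ and $l\geq0$, and put $\lambda=(3-\sqrt5)/2$. This number is a unit whose Galois conjugate is $\lambda^{-1}$. The two real embeddings identify $\Z[\lambda]$ with a lattice $\Lambda\subset\R^2$, which is preserved by $\mathrm{diag}(\lambda,\lambda^{-1})$. Let $a(u)=2+\sin u$. On $\tilde M=\R^{5\nu}\times\R^l\times\R_{>0}$, with coordinates $(u_i,x_i,v_i,x_i',v_i')_{1\leq i\leq\nu}$, $(\theta_j)_{1\leq j\leq l}$ and $t$, consider the metric
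\[ g=\sum_{i=1}^\nu\left(2\,du_i\,dv_i+a(u_i)^2dx_i^2\right)+g_N, \]
where
\[ g_N=dt^2+\sum_{i=1}^\nu\left(t^4\,dx_i'^{\,2}+t^6\,dv_i'^{\,2}\right)+t^2\sum_{j=1}^ld\theta_j^2 . \]
Let $\Gamma$ be the group generated by:
\begin{enumerate}
\item the translations by $2\pi$ in each $u_i$ and each $\theta_j$;
\item the translations by $\Lambda$ in each plane $(x_i,x_i')$ and each plane $(v_i,v_i')$;
\item the map $\gamma:(u_i,x_i,v_i,x_i',v_i',\theta_j,t)\mapsto(u_i,\lambda x_i,\lambda^2v_i,\lambda^{-1}x_i',\lambda^{-2}v_i',\theta_j,\lambda t)$.
\end{enumerate}

\begin{prop} \label{propExamples}
The quotient $M=\Gamma\backslash\tilde M$ is a compact manifold of dimension $5\nu+l+1$, with a strict similarity structure of index $\nu$. Its universal cover is the product of $\nu$ non-flat plane waves over $\R$ and of a non-flat irreducible Riemannian manifold.
\end{prop}
\begin{proof}
The translations form a lattice of $\R^{5\nu+l}$ which is normalized by $\gamma$, so $M$ is a torus bundle over the circle $\R_{>0}/\lambda^{\Z}$. The translations are isometries, and $\gamma^*g=\lambda^2g$. The first $\nu$ summands of $g$ have the form~\eqref{eqRosen} with $a''\neq0$.

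The curvature operator of $g_N$ is diagonal in the basis of coordinate $2$-planes. The sectional curvature of the plane $(t,x_1')$ is $-2/t^2$. If $y$ is any other coordinate, with coefficient $t^{2b}$ in $g_N$, the sectional curvature of the plane $(x_1',y)$ is $-2b/t^2\neq0$. So the holonomy algebra contains the infinitesimal rotations of all these planes, and they generate the full orthogonal algebra.
\end{proof}

This shows that the bound in Theorem~\ref{thmIndex} is attained, and completes the proof of that theorem.

\begin{proof}[\textbf{Proof of Theorem~\ref{thmDim}}]
Example~\ref{exCubic} gives dimension $5$, and Proposition~\ref{propExamples} with $\nu=1$ gives all dimensions $n\geq6$.

Conversely, assume that $\tilde M$ has two orthogonal non-flat factors. One of them is Riemannian, so the third case of Theorem~\ref{thmMain} holds. By Theorem~\ref{thmIndex}, this Riemannian factor contains $TN$. The other factor is then contained in $TX$, so $X$ is a non-flat plane wave. Hence $\dim X\geq3$ and $\dim N\geq2$.
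\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{propNoSplit}}]
The local decomposition is given by the coordinate $z$. The holonomy algebra of $\tilde M$ is spanned by the infinitesimal null rotation $\partial_v\wedge\partial_x$, whose kernel is spanned by $\partial_v$ and $\partial_z$. In a nontrivial product decomposition, this one-dimensional algebra would act trivially on one of the two factors. Being nondegenerate, that factor would be spanned by the parallel unit vector field $\partial_z+b\,\partial_v$, for some $b\in\R$. All the integral curves of this field would then be isometric. But those with $x\neq0$ are complete, while those with $x=0$ and $v=bz$ reach the removed set in finite time.
\end{proof}

\end{document}
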